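# Data processing and approximate recovery for positive maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Petz's $f$-divergence decreases under every positive trace-preserving map for every operator convex $f$, and that all monotone metrics decrease as well. We also show that operator convexity is necessary. We then prove approximate recovery for positive maps: if a positive map decreases the relative entropy of two states by $\delta$, one positive map recovers both states with error $O(\sqrt{\delta\log(1/\delta)})$, with an absolute constant. The $f$-divergence inequality and the recovery theorem hold on arbitrary von Neumann algebras. Both follow from a form of the Schwarz inequality that is valid for all unital positive maps.

## 1. Introduction

Throughout, $\Phi:N\to M$ is a normal unital positive map between von Neumann algebras. For a normal functional $\omega$ on $M$ we write $\hat\omega=\omega\circ\Phi$. For matrix algebras we identify functionals with their densities, so that $\omega\mapsto\hat\omega$ is an arbitrary positive trace-preserving map.

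For positive definite matrices, Petz's $f$-divergence [P1] is
$$S_f(\rho\|\sigma)=\langle 1,\ f(L_\rho R_\sigma^{-1})R_\sigma\,1\rangle ,$$
where $L$ and $R$ denote left and right multiplication and the inner product is Hilbert–Schmidt. The relative entropy $D$ is the case $f(x)=x\log x$.

Effros [E] observed that the basic entropy inequalities are operator Jensen inequalities for the perspective $f(L/R)R$. To run such an argument along $\Phi$, one needs a single substitution that contracts both forms
$$\langle y,L_\rho y\rangle=\rho(yy^*),\qquad \langle y,R_\sigma y\rangle=\sigma(y^*y).$$
The substitution $y\mapsto\Phi(y)$ does so when $\Phi$ satisfies the Schwarz inequality $\Phi(y)^*\Phi(y)\le\Phi(y^*y)$, which general positive maps violate. We keep the left–right perspective and construct a nonlinear substitution that works for every positive map.

### Previous results

**Data processing.** For general operator convex $f$, monotonicity of $S_f$ was known for Schwarz maps [P1, H], and for maps built from these using transposition, composition and convex combinations [HMPB].

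For arbitrary positive maps, Müller-Hermes and Reeb [MR] proved monotonicity of $D$, building on Beigi [B]. They asked about Rényi divergences and other quasi-entropies. The Rényi case was settled by Jenčová [J], Kato [Ka] and Hiai–Jenčová [HJ]. Among the $S_f$, these results cover the power and logarithmic functions. Frenkel's formula [F] gives another proof for $D$ and leads to a different family of $f$-divergences [HT]. To my knowledge, the case of general $f$ has remained open. So has the necessity of operator convexity, a question raised in [HMPB, Remark 4.6].

**Recovery.** For 2-positive maps, preservation of $D$ implies exact recovery [P3]. Approximate versions are known for channels and 2-positive maps [FR, JRSWW, FH]. For positive maps, van Luijk and Wilming [LW] recently proved exact recovery in finite dimensions. Jenčová and van Luijk [JL] proved exact recovery from Rényi divergences on von Neumann algebras.

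Approximate recovery for positive maps was posed in [MR], where it is noted to be known for unital trace-preserving maps with maximally mixed $\sigma$. It is singled out as the most important remaining question in the outlook of [LW].

### New results

**Theorem A.** For every $y\in N$ there is $z\in M$ such that
$$z+z^*=\Phi(y+y^*),\qquad z^*z\le\Phi(y^*y),\qquad zz^*\le\Phi(yy^*).$$

For a Schwarz map one can take $z=\Phi(y)$. For transposition one can take $z=\Phi(y^*)$. The theorem covers indecomposable maps too.

**Theorem B.**

1. If $f$ is operator convex on $(0,\infty)$, then $S_f(\hat\rho\|\hat\sigma)\le S_f(\rho\|\sigma)$ for all normal positive functionals $\rho,\sigma$ on $M$.

2. Let $M,N$ be matrix algebras, let $h:(0,\infty)\to(0,\infty)$ be operator monotone, and put $\mathbb J_{A,B}=h(L_AR_B^{-1})R_B$. If $A,B,\hat A,\hat B>0$ and $X=X^*$, then
$$\langle \hat X,\mathbb J_{\hat A,\hat B}^{-1}\hat X\rangle\le\langle X,\mathbb J_{A,B}^{-1}X\rangle .$$
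In particular, all of Petz's monotone metrics [P2] decrease under positive trace-preserving maps.

3. For any function $f:(0,\infty)\to\mathbb R$, consider $S_f$ on positive definite density matrices of all sizes. The following are equivalent:
   - $f$ is operator convex;
   - $S_f$ is monotone under positive trace-preserving maps;
   - $S_f$ is monotone under completely positive trace-preserving maps.

For a normal state $\tau$ on $M$, let $\mathcal R_\tau:N_*\to M_*$ be the Petz recovery map, defined in §5.1. It is positive, sends states to states, and satisfies $\mathcal R_\tau\hat\tau=\tau$. For invertible matrices,
$$\mathcal R_\tau(Y)=\tau^{1/2}\Phi(\hat\tau^{-1/2}Y\hat\tau^{-1/2})\tau^{1/2}.$$
We write $\|\cdot\|_1$ for the norm of a functional. For matrices this is the trace norm.

**Theorem C.** Let $\rho,\sigma$ be normal states with $D(\rho\|\sigma)<\infty$. Suppose that
$$\delta=D(\rho\|\sigma)-D(\hat\rho\|\hat\sigma)\le1 .$$

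1. There is $t\in(0,1)$ such that, with $\tau=(1-t)\sigma+t\rho$,
$$\|\rho-\mathcal R_\tau\hat\rho\|_1+\|\sigma-\mathcal R_\tau\hat\sigma\|_1\le 4\sqrt\delta+\frac2\pi\sqrt{\delta\log(1/\delta)} .$$

2. If $\rho\le\Lambda\sigma$, then the map $\mathcal R_\sigma$, which is independent of $\rho$ and recovers $\sigma$ exactly, satisfies
$$\|\rho-\mathcal R_\sigma\hat\rho\|_1\le4\sqrt{\Lambda\delta}\,\bigl(\log(e/\delta)\bigr)^{3/2}.$$

For $\delta=0$, both right-hand sides are read as $0$.

The case $\delta=0$ gives the relative entropy sufficiency theorem for positive maps on von Neumann algebras, which was also asked for in [LW].

The exponent $1/2$ of $\delta$ is optimal. Take $N=\mathbb C$, $\sigma=(\frac12,\frac12)$ and $\rho=(\frac12+\varepsilon,\frac12-\varepsilon)$. Then $\delta\sim2\varepsilon^2$, while every recovery map has total error at least $2\varepsilon$.

I do not know whether the logarithms in Theorem C can be removed. Nor do I obtain the stronger form known for channels, $\delta\ge-\log F(\rho,\mathcal R\hat\rho)$, where $F$ is the fidelity and $\mathcal R$ is independent of $\rho$.

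## 2. Proof of Theorem A

We use the degree-one operator Fejér–Riesz theorem [R, A] in the following form. We include the known Schur complement proof (compare [A, Dr]) to show that the construction stays inside $M$.

**Lemma 1.** Let $a,b,c\in M$ be self-adjoint, with $\alpha^2a+2\alpha\beta b+\beta^2c\ge0$ for all real $\alpha,\beta$. Then there is $v\in M$ with
$$v+v^*=2b,\qquad \begin{pmatrix}a&v^*\\ v&c\end{pmatrix}\ge0 .$$

*Proof.* Put $d=(a+c)/2$ and $q=(a-c)/4-ib/2$. Then
$$d+e^{2i\theta}q+e^{-2i\theta}q^*=a\cos^2\theta+2b\cos\theta\sin\theta+c\sin^2\theta\ge0. \tag{1}$$
Let $T_n$ be the $n\times n$ tridiagonal operator matrix with $d$ on the diagonal, $q$ above it and $q^*$ below it. Testing (1) on $\sum_je^{-2ij\theta}\eta_j$ and averaging over $\theta$ gives $T_n\ge0$.

Fix $\varepsilon>0$. Let $x_n$ be the Schur complement of $T_n+\varepsilon$ onto the first coordinate. Thus $\langle\eta,x_n\eta\rangle$ is the minimum of the form $T_n+\varepsilon$ over vectors with first coordinate $\eta$. It follows that
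$$x_1=d+\varepsilon,\qquad x_{n+1}=d+\varepsilon-qx_n^{-1}q^*,\qquad x_n\ge x_{n+1}\ge\varepsilon .$$
In particular $x_n\in M$ and
$$\begin{pmatrix}d+\varepsilon-x_{n+1}&q\\ q^*&x_n\end{pmatrix}\ge0.$$
Take the strong limit in $n$, and then an ultraweak cluster point as $\varepsilon\to0$. This gives $x\in M$ with
$$G=\begin{pmatrix}d-x&q\\ q^*&x\end{pmatrix}\ge0 .$$

Let $C=\begin{pmatrix}1&-i\\1&i\end{pmatrix}$. It sends $(\cos\theta,\sin\theta)^T$ to $(e^{-i\theta},e^{i\theta})^T$. So the $M$-valued quadratic form of $C^*GC$ at $(\cos\theta,\sin\theta)^T$ equals (1). Hence the positive matrix $C^*GC$ has diagonal entries $a,c$, and its off-diagonal entries sum to $2b$. ∎

*Proof of Theorem A.* Write $y=h+u$ with $h^*=h$ and $u^*=-u$. Suppose first that $h=\sum_jh_je_j$ has finite spectrum, with spectral projections $e_j$ summing to $1$.

For real $\alpha,\beta$ we have $\Phi\bigl((\alpha+\beta u)e_j(\alpha+\beta u)^*\bigr)\ge0$. Lemma 1 gives $v_j\in M$ such that
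$$v_j+v_j^*=\Phi(ue_j+e_ju^*),\qquad G_j=\begin{pmatrix}\Phi(e_j)&v_j^*\\ v_j&\Phi(ue_ju^*)\end{pmatrix}\ge0 .$$
The sum $v=\sum_jv_j$ is skew-adjoint, because $v+v^*=\Phi(u+u^*)=0$.

Put $C_j^\pm=\begin{pmatrix}1&0\\ h_j&\pm1\end{pmatrix}$. Since $(h_j\pm u)e_j=(h\pm u)e_j$,
$$C_j^\pm G_j(C_j^\pm)^*=\begin{pmatrix}\Phi(e_j)&h_j\Phi(e_j)\pm v_j^*\\ h_j\Phi(e_j)\pm v_j&\Phi\bigl((h\pm u)e_j(h\pm u)^*\bigr)\end{pmatrix}\ge 0.$$
Sum over $j$ and set $z=\Phi(h)+v$. As $z^*=\Phi(h)-v$ and $y^*=h-u$, the two signs give
$$\begin{pmatrix}1&z^*\\ z&\Phi(yy^*)\end{pmatrix}\ge0,\qquad\begin{pmatrix}1&z\\ z^*&\Phi(y^*y)\end{pmatrix}\ge0,\qquad z+z^*=2\Phi(h). \tag{2}$$
By Schur complements, (2) is the assertion.

For general $h$, approximate it in norm by self-adjoint elements of finite spectrum. The corresponding elements $z$ are bounded, and any ultraweak cluster point satisfies (2). ∎

## 3. Data processing

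For a Hermitian functional $X$ and positive functionals $\omega_1,\omega_2$, all normal, define
$$\Gamma(X;\omega_1,\omega_2)=\sup_{y\in M}\ \bigl\{X(y+y^*)-\omega_1(y^*y)-\omega_2(yy^*)\bigr\}.$$
This quantity is homogeneous of degree $2$ in $X$. In $(\omega_1,\omega_2)$ it is symmetric, decreasing, and homogeneous of degree $-1$. For matrices it equals $\langle X,(R_{\omega_1}+L_{\omega_2})^{-1}X\rangle$ whenever the inverse exists.

Theorem A turns each competitor $y\in N$ into a competitor $z\in M$ with at least the same value. Therefore
$$\Gamma(\hat X;\hat\omega_1,\hat\omega_2)\le\Gamma(X;\omega_1,\omega_2). \tag{3}$$

*Proof of Theorem B(2).* The function $x/h(x)$ is positive and operator monotone. Its Löwner representation gives a finite positive measure $m$ with
$$\frac1{h(x)}=\int_{[0,1]}\frac{dm(r)}{rx+1-r}.$$
Hence $\langle X,\mathbb J_{A,B}^{-1}X\rangle=\int\Gamma(X;(1-r)B,rA)\,dm(r)$, and (3) applies. ∎

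We recall the general definition of $S_f$ from [H]. Let $e_\rho,e_\sigma$ be the support projections, $\xi_\sigma$ the standard vector of $\sigma$, and $\Delta=\Delta_{\rho,\sigma}=\int x\,dE(x)$ the relative modular operator. Let $\mu$ be the finite measure on $[0,\infty]$ that equals $(1+x)\,d\|E(x)\xi_\sigma\|^2$ on $(0,\infty)$ and has atoms
$$\mu\{0\}=\sigma(1-e_\rho),\qquad\mu\{\infty\}=\rho(1-e_\sigma).$$
For convex $f$,
$$S_f(\rho\|\sigma)=\int_{[0,\infty]}\frac{f(x)}{1+x}\,d\mu(x),$$
where the integrand is extended to the endpoints by its limits. The functions $1$ and $x$ give $\sigma(1)$ and $\rho(1)$.

Put $f_s(x)=(x-1)^2/(x+s)$ for $0\le s<\infty$, and $f_\infty(x)=(x-1)^2$. The next lemma is a form of Kosaki's variational formula [Ko, H]. For matrices it appears in [LR].

**Lemma 2.** For $0<s<\infty$, we have $S_{f_s}(\rho\|\sigma)=\Gamma(\rho-\sigma;s\sigma,\rho)$.

*Proof.* By the spectral theorem,
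$$q_s:=\langle\xi_\sigma,\Delta(\Delta+s)^{-1}\xi_\sigma\rangle=\inf_\zeta\bigl\{\|\xi_\sigma-\zeta\|^2+s^{-1}\|\Delta^{1/2}\zeta\|^2\bigr\},$$
where $\zeta$ ranges over any core of $\Delta^{1/2}$. By the definition of $\Delta$, the vectors $\zeta=w\xi_\sigma+\eta$ with $w\in M$ and $\eta\perp M\xi_\sigma$ form a core, and $\|\Delta^{1/2}\zeta\|^2=\rho(we_\sigma w^*)$. We may take $\eta=0$ and replace $w$ by $we_\sigma$. Since $we_\sigma w^*\le ww^*$, this gives
$$q_s=\inf_{w\in M}\bigl\{\sigma((1-w)^*(1-w))+s^{-1}\rho(ww^*)\bigr\}.$$
Next,
$$f_s(x)=x+\frac1s-\frac{(1+s)^2}{s}\,\frac{x}{x+s},\qquad\text{so}\qquad S_{f_s}=\rho(1)+\frac{\sigma(1)}s-\frac{(1+s)^2}{s}\,q_s .$$
Substituting $w=s(1-y)/(1+s)$ and expanding proves the lemma. ∎

*Proof of Theorem B(1).* Lemma 2 and (3) prove the claim for $f_s$ with $0<s<\infty$. Monotone convergence extends it to $f_0$ and $f_\infty$, because $f_s\uparrow f_0$ as $s\downarrow0$ and $sf_s\uparrow f_\infty$ as $s\uparrow\infty$. After division by $1+x$, these limits also hold at $x=0$ and $x=\infty$.

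Every operator convex $f$ on $(0,\infty)$ has a representation [LR; HM, §2.2]
$$f(x)=f(1)+f'(1)(x-1)+cf_\infty(x)+\int_{[0,\infty)}f_s(x)\,d\lambda(s),$$
with $c\ge0$ and a positive measure $\lambda$ satisfying $\int(1+s)^{-1}d\lambda<\infty$. After division by $1+x$, this identity extends to the endpoints by monotone convergence. Indeed, $f_s(x)$ increases as $x\downarrow0$ in $(0,1)$, and $f_s(x)/(x-1)$ increases as $x\uparrow\infty$ in $(1,\infty)$.

Tonelli's theorem now gives
$$S_f=f(1)\sigma(1)+f'(1)(\rho(1)-\sigma(1))+cS_{f_\infty}+\int S_{f_s}\,d\lambda(s). \tag{4}$$
Composition with $\Phi$ preserves the first two terms and does not increase the others. ∎

## 4. Necessity of operator convexity

To finish Theorem B(3), assume that $S_f$ is monotone under completely positive trace-preserving maps. We show that $f$ is operator convex.

Let $g(a,b)=bf(a/b)$. If $A,B>0$ have orthonormal eigenbases $(u_i),(v_j)$ with eigenvalues $a_i,b_j$, then
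$$S_f(A\|B)=\sum_{i,j}g(a_i,b_j)\,|\langle v_j,u_i\rangle|^2. \tag{5}$$
So $S_f$ is homogeneous of degree one and additive over direct sums.

**Step 1: joint convexity.** Let $A_1,A_2,B_1,B_2>0$ have the same size. After a common rescaling, there are scalars $\alpha,\beta>0$ such that $A_1\oplus A_2\oplus\alpha$ and $B_1\oplus B_2\oplus\beta$ are density matrices. The channel that adds the first two diagonal blocks and keeps the third gives
$$S_f(A_1+A_2\|B_1+B_2)\le S_f(A_1\|B_1)+S_f(A_2\|B_2).$$
By homogeneity, $S_f$ is jointly convex on all positive definite pairs.

**Step 2: a small rotation.** Fix $\eta>0$ and a unit vector $\xi\in\mathbb C^n$. On $\mathbb C^n\oplus\mathbb Ce_0$, let $U_\varepsilon=\exp\bigl(\varepsilon(\xi e_0^*-e_0\xi^*)\bigr)$. For positive definite $n\times n$ matrices $Z$, put
$$F_\varepsilon(Z)=S_f\bigl(U_\varepsilon(Z\oplus\eta)U_\varepsilon^*\ \big\|\ \eta Z\oplus1\bigr).$$
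By Step 1, $F_\varepsilon$ is convex. The function $F_0(Z)=g(1,\eta)\operatorname{Tr}Z+g(\eta,1)$ is affine. Hence $(F_\varepsilon-F_0)/\varepsilon^2$ is convex.

Work in an eigenbasis $e_1,\dots,e_n$ of $Z$. Up to $O(\varepsilon^4)$, the entries of $U=U_\varepsilon$ satisfy, for distinct $i,j\ge1$,
$$|U_{0i}|^2=|U_{i0}|^2=\varepsilon^2|\xi_i|^2,\quad |U_{ii}|^2=1-\varepsilon^2|\xi_i|^2,\quad |U_{00}|^2=1-\varepsilon^2,\quad |U_{ij}|^2=0 .$$
By (5),
$$\lim_{\varepsilon\to0}\frac{F_\varepsilon(Z)-F_0(Z)}{\varepsilon^2}=\bigl\langle\xi,\ \bigl[f(Z)+\eta Zf(Z^{-1})-g(1,\eta)Z-g(\eta,1)\bigr]\xi\bigr\rangle .$$
Pointwise limits of convex functions are convex. Drop the two affine terms and then let $\eta\to0$. We find that $Z\mapsto\langle\xi,f(Z)\xi\rangle$ is convex for all $n$ and $\xi$. Thus $f$ is operator convex. ∎

## 5. Approximate recovery

We write both the entropy loss and the recovery error as integrals of the loss in one family of metrics. Several of the devices come from work on channels: truncated resolvent integrals [CV, GW], integration of the entropy Hessian along a segment [GR], and recovery through Fisher metrics [GLMR]. Here the inequality (3) takes the place of the Schwarz inequality.

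### 5.1 The Petz map and a family of metrics

Let $\tau$ be a normal state with support $e$. Let $\xi,\Delta,J$ be the cyclic vector, modular operator and modular conjugation of its restriction to $eMe$. Inner products are linear in the second variable.

Let $V_\tau$ be the real space of Hermitian functionals $X$ with $-C\tau\le X\le C\tau$ for some $C$. By the commutant Radon–Nikodym theorem and Tomita's theorem, the map
$$k\mapsto\tau_k,\qquad \tau_k(y)=\langle Jk\xi,\,eye\,\xi\rangle=\langle\Delta^{1/2}k\xi,\,eye\,\xi\rangle,$$
is a linear order isomorphism from $(eMe)_{\rm sa}$ onto $V_\tau$. We have $\tau_e=\tau$ and $\tau_k(1)=\tau(k)$. The real bilinear form $(k,l)\mapsto\tau_k(l)$ is symmetric. For matrices, $\tau_k=\tau^{1/2}k\tau^{1/2}$.

Let $\hat e$ be the support of $\hat\tau$. Composition with $\Phi$ maps $V_\tau$ into $V_{\hat\tau}$. So the equation
$$\tau_{ewe}\circ\Phi=\hat\tau_{\Psi_0(w)}\qquad(w=w^*\in M) \tag{6}$$
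defines a positive map $\Psi_0:M\to\hat eN\hat e$, with $\Psi_0(1)=\hat e$ and $\hat\tau\circ\Psi_0=\tau$. It is normal, because $\tau$ is normal and $\hat\tau$ is normal and faithful on $\hat eN\hat e$. Put
$$\Psi(w)=\Psi_0(w)+\tau(w)(1-\hat e).$$
The Petz recovery map is $\mathcal R_\tau\omega=\omega\circ\Psi$.

For $0<s<\infty$ and $X=\tau_k$, define
$$\gamma_s(\tau;X)=(1+s)\,\Gamma(X;\tau,s\tau).$$
The symmetry and homogeneity of $\Gamma$ give $\gamma_s=\gamma_{1/s}$. In the supremum defining $\Gamma$ we may replace $y$ by $eye$. For $y\in eMe$ we have $\tau(y^*y)=\|y\xi\|^2$ and $\tau(yy^*)=\|\Delta^{1/2}y\xi\|^2$. Since $eMe\,\xi$ is a core for $\Delta^{1/2}$,
$$\gamma_s(\tau;\tau_k)=(1+s)\langle k\xi,\Delta(1+s\Delta)^{-1}k\xi\rangle. \tag{7}$$
Thus $\gamma_s(\tau;\cdot)$ is a quadratic form on $V_\tau$. We write $\gamma_s(\tau;X,Y)$ for its real polarization.

By Cauchy–Schwarz, $\tau_k(y+y^*)\le\tau(k^2)+\tau(y^*y)$. The same bound holds with $y$ and $y^*$ exchanged. Averaging the two bounds with weights $1/(1+s)$ and $s/(1+s)$ gives
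$$\gamma_s(\tau;\tau_k)\le\tau(k^2). \tag{8}$$

Next use $\int_0^\infty x(1+sx)^{-1}s^{-1/2}\,ds=\pi\sqrt x$ in (7). With the symmetry $s\leftrightarrow1/s$ and polarization, this gives
$$\tau_k(l)=\frac2\pi\int_0^1\gamma_s(\tau;\tau_k,\tau_l)\,\frac{ds}{\sqrt s\,(1+s)}. \tag{9}$$

The Bogoliubov–Kubo–Mori metric is a different average of the same forms:
$$b(\tau;X)=\int_0^\infty\frac{\gamma_s(\tau;X)}{(1+s)^2}\,ds=2\int_0^1\frac{\gamma_s(\tau;X)}{(1+s)^2}\,ds. \tag{10}$$

**Lemma 3.** Let $X=\tau_k$ and $\kappa=b(\tau;X)-b(\hat\tau;\hat X)$. Then $\kappa\ge0$, and for $0<a\le1$,
$$\|X-\mathcal R_\tau\hat X\|_1\le\frac1\pi\sqrt{2\kappa\log(1/a)}+\frac4\pi\sqrt{a\,\tau(k^2)} .$$

*Proof.* By (3), the bilinear form
$$d_s(Y,Z)=\gamma_s(\tau;Y,Z)-\gamma_s(\hat\tau;\hat Y,\hat Z)$$
is positive semidefinite on $V_\tau$. In particular $\kappa\ge0$.

Let $w\in M$ be a self-adjoint contraction, and put $W=\tau_{ewe}$. Apply (9) in both algebras and use (6):
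$$X(w)-\hat X(\Psi(w))=\frac2\pi\int_0^1d_s(X,W)\,\frac{ds}{\sqrt s\,(1+s)} .$$
By (8), $d_s(W,W)\le1$, and so $|d_s(X,W)|\le d_s(X,X)^{1/2}$. Taking the supremum over $w$ gives
$$\|X-\mathcal R_\tau\hat X\|_1\le\frac2\pi\int_0^1\frac{d_s(X,X)^{1/2}}{\sqrt s\,(1+s)}\,ds .$$
By (8), the integral over $(0,a)$ is at most $2\sqrt{a\,\tau(k^2)}$. By Cauchy–Schwarz and (10), the integral over $(a,1)$ is at most $\sqrt{(\kappa/2)\log(1/a)}$. ∎

We will bound $\tau(k^2)$ as follows. For $\alpha,\beta\ge0$,
$$-\alpha\tau\le\tau_k\le\beta\tau\ \text{ and }\ \tau_k(1)=0\quad\Longrightarrow\quad\tau(k^2)\le\alpha\beta. \tag{11}$$
To see this, apply $\tau$ to the inequality $(k+\alpha e)(\beta e-k)\ge0$.

### 5.2 The entropy loss

Let $\rho,\sigma,\delta$ be as in Theorem C. Put $X=\rho-\sigma$ and $\sigma_t=\sigma+tX$. For $0<t<1$,
$$-\frac{\sigma_t}{1-t}\le X\le\frac{\sigma_t}t. \tag{12}$$
So we can define $\kappa(t)=b(\sigma_t;X)-b(\hat\sigma_t;\hat X)\ge0$.

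**Lemma 4.** The function $\kappa$ is continuous on $(0,1)$, and $\int_0^1(1-t)\kappa(t)\,dt\le\delta$.

*Proof.* We have
$$x\log x-x+1=\int_0^\infty f_s(x)\,\frac{s\,ds}{(1+s)^2},$$
since both sides vanish to first order at $1$ and have second derivative $1/x$. By (4) and Lemma 2, for normal states $\omega,\tau$,
$$D(\omega\|\tau)=\int_0^\infty\Gamma(\omega-\tau;s\tau,\omega)\,\frac{s\,ds}{(1+s)^2}.$$

Fix $t\in(0,1)$. By (12), there is $C$ such that
$$(1-C|\varepsilon|)\sigma_t\le\sigma_{t+\varepsilon}\le(1+C|\varepsilon|)\sigma_t$$
for small $\varepsilon$. The monotonicity and homogeneity of $\Gamma$ then show that $b(\sigma_t;X)$ is continuous in $t$. They also give
$$D(\sigma_{t+\varepsilon}\|\sigma_t)=\varepsilon^2(1+O(\varepsilon))\int_0^\infty\gamma_s(\sigma_t;X)\frac{s\,ds}{(1+s)^3}=\frac{\varepsilon^2}2\,b(\sigma_t;X)+O(\varepsilon^3).$$
The last equality uses $\gamma_s=\gamma_{1/s}$.

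The function $F(t)=D(\sigma_t\|\sigma)$ is finite, convex and lower semicontinuous on $[0,1]$, and hence continuous. Donald's identity [OP, Chapter 5] says that for normal states $\omega_\pm$ with midpoint $\omega$,
$$D(\omega_+\|\sigma)+D(\omega_-\|\sigma)=2D(\omega\|\sigma)+D(\omega_+\|\omega)+D(\omega_-\|\omega).$$
Taking $\omega_\pm=\sigma_{t\pm\varepsilon}$ gives
$$F(t+\varepsilon)+F(t-\varepsilon)-2F(t)=\varepsilon^2b(\sigma_t;X)+O(\varepsilon^3).$$
A continuous function with a continuous symmetric second derivative is $C^2$. Therefore $F''(t)=b(\sigma_t;X)$ on $(0,1)$.

The same argument applies in $N$. So $G(t)=D(\sigma_t\|\sigma)-D(\hat\sigma_t\|\hat\sigma)$ is continuous on $[0,1]$, with $G''=\kappa\ge0$ on $(0,1)$. We have $G(0)=0$ and $G(1)=\delta$, and $G\ge0$ by Theorem B(1). Convexity then gives $G'\ge0$. By Taylor's formula,
$$G(t_1)\ge\int_{t_0}^{t_1}(t_1-t)\kappa(t)\,dt\qquad(0<t_0<t_1<1).$$
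Let $t_0\downarrow0$ and $t_1\uparrow1$. ∎

### 5.3 Proof of Theorem C(1)

We have $\rho=\sigma_t+(1-t)X$, $\sigma=\sigma_t-tX$ and $\mathcal R_{\sigma_t}\hat\sigma_t=\sigma_t$. Therefore
$$\|\rho-\mathcal R_{\sigma_t}\hat\rho\|_1+\|\sigma-\mathcal R_{\sigma_t}\hat\sigma\|_1=\|X-\mathcal R_{\sigma_t}\hat X\|_1 .$$
By Lemma 3, (11) and (12), this is at most
$$\frac1\pi\sqrt{2\kappa(t)\log(1/a)}+\frac4\pi\sqrt{\frac a{t(1-t)}}. \tag{13}$$

If $\delta=0$, then $\kappa\equiv0$ by Lemma 4, and we let $a\to0$.

Otherwise take $a=\delta$ and average (13) against the probability density $2(1-t)$. Lemma 4 and Jensen's inequality give $\int_0^12(1-t)\sqrt{\kappa(t)}\,dt\le\sqrt{2\delta}$. Also $\int_0^12\sqrt{(1-t)/t}\,dt=\pi$. So the average is at most
$$\frac2\pi\sqrt{\delta\log(1/\delta)}+4\sqrt\delta .$$
For some $t\in(0,1)$, the expression (13) is no larger than its average. ∎

### 5.4 Proof of Theorem C(2)

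Now $\Lambda\ge1$ and $-\sigma\le X\le(\Lambda-1)\sigma$. So $X\in V_\sigma$, and $\kappa(0)$ is defined. By (11), the element $k$ representing $X$ with respect to $\sigma$ satisfies $\sigma(k^2)\le\Lambda$. We bound $\kappa(0)$ by polynomial approximation on $I=[0,1/(2\Lambda)]$.

Fix $s$. Let $\mathcal H_s$ be the Hilbert space obtained from $M$ by separation and completion with respect to the form
$$y\mapsto\frac{\sigma(y^*y)+s\,\sigma(yy^*)}{1+s}.$$
Replacing $\sigma$ by $X$ in this expression gives a form represented by a self-adjoint operator $A$ on $\mathcal H_s$, with $\|A\|\le\Lambda$. By (8), the functional $X$ is represented by a vector $v\in\mathcal H_s$ with $\|v\|^2=\gamma_s(\sigma;X)\le\Lambda$. For $t\in I$, the definition of $\Gamma$ gives
$$\gamma_s(\sigma_t;X)=\langle v,(1+tA)^{-1}v\rangle .$$
On $I$, this function differs from its Taylor polynomial of degree $n$ at $0$ by at most $\Lambda2^{-n}$.

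The same holds in $N$. Integrate against the probability measure in (10) and subtract. We obtain a polynomial $p$ of degree at most $n$ with
$$p(0)=\kappa(0),\qquad|p-\kappa|\le2\Lambda2^{-n}\ \text{ on }I .$$

Expand $p$ in the Legendre polynomials of $I$. These are bounded by $1$ on $I$, and the one of degree $j$ has mean square $1/(2j+1)$. Hence
$$|p(0)|\le\sum_{j=0}^n(2j+1)\,\frac1{|I|}\int_I|p|=\frac{(n+1)^2}{|I|}\int_I|p| .$$
Since $1-t\ge\frac12$ on $I$, Lemma 4 gives $\int_I\kappa\le2\delta$. Therefore
$$\kappa(0)\le(n+1)^2\bigl(4\Lambda\delta+2\Lambda2^{-n}\bigr).$$

If $\delta=0$, let $n\to\infty$ to get $\kappa(0)=0$, and then let $a\to0$ in Lemma 3.

Otherwise put $\ell=\log(e/\delta)$ and $n=\lceil\log_2(1/\delta)\rceil$. Then $n+1\le2\ell$, so $\kappa(0)\le24\Lambda\delta\ell^2$. Lemma 3 with $\tau=\sigma$ and $a=\delta$ yields
$$\|\rho-\mathcal R_\sigma\hat\rho\|_1=\|X-\mathcal R_\sigma\hat X\|_1\le\frac{\sqrt{48}+4}\pi\sqrt{\Lambda\delta}\;\ell^{3/2}\le4\sqrt{\Lambda\delta}\;\ell^{3/2}.\qquad∎$$
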